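\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cn}{\cdot\nabla}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{$C^{1/5^-}$ Solutions of Ideal MHD by Planar Convex Integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Giardi and Sz\'ekelyhidi: for every $0\le\gamma<1/5$, the ideal MHD equations have weak solutions in $C^\gamma(\T^3\times\R)$ whose magnetic helicity is nonzero and whose total energy and cross-helicity are not constant. The convex integration is confined to slabs on which a static helical field is constant. There the system reduces to the planar Euler equations with a passive scalar, which we solve by iterating one explicit, local perturbation step with a single small parameter.
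\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An inviscid, incompressible and perfectly conducting fluid obeys the equations of ideal magnetohydrodynamics (MHD). In conservation form they read
\begin{equation}\label{MHD}
\begin{cases}
\partial_tv+\ddiv(v\otimes v-B\otimes B)+\nabla p=0,\\
\partial_tB+\ddiv(B\otimes v-v\otimes B)=0,\\
\ddiv v=\ddiv B=0.
\end{cases}
\end{equation}
The \textit{velocity} $v$, the \textit{magnetic field} $B$ and the \textit{total pressure} $p$ are defined on $\T^3\times\R$, where $\T=\R/2\pi\Z$. The divergence of a matrix is taken row by row, so the second line is the induction equation $\partial_tB+\curl(B\times v)=0$. By a \textit{weak solution} we mean a distributional one. Our purpose is to give a short proof of the following result.

\begin{theorem}[Main Theorem]\label{main}
Let $0\le\gamma<1/5$. There is a weak solution $(v,B,p)\in C^\gamma(\T^3\times\R)$ of \eqref{MHD} whose magnetic helicity is a nonzero constant, while its total energy and its cross-helicity are both strictly smaller at $t=1$ than at $t=-1$.

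Moreover, $B$ has zero mean and vanishes nowhere, and there is no spatial direction along which $(v,B)$ is constant.
\end{theorem}

The first paragraph gives the main theorem of Giardi and Sz\'ekelyhidi \cite[Theorem 1.1]{GS1}. The proof below relies on no earlier convex integration result.

\subsection{Context}
Smooth solutions of \eqref{MHD} conserve the \textit{total energy}, the \textit{cross-helicity} and, when $B$ has zero mean, the \textit{magnetic helicity}:
\[
\mathcal E=\int_{\T^3}\big(|v|^2+|B|^2\big)\dd x,\qquad
\mathcal H^\times=\int_{\T^3}v\cdot B\dd x,\qquad
\mathcal H=\int_{\T^3}A\cdot B\dd x .
\]
Here $A$ is any periodic field with $\curl A=B$. For weak solutions, the first two laws persist above the H\"older exponent $1/3$, and the third persists for all solutions in $L^3$ \cite{CKS,KL}. For the Euler equations, the exponent $1/3$ predicted by Onsager is sharp \cite{CET,Isett2}. The counterexamples come from the convex integration method of De Lellis and Sz\'ekelyhidi \cite{DS1,DS2}. In MHD, a construction of continuous solutions has to break two conservation laws while respecting a third.

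\subsection{Overview of the Literature}
Bronzi, Lopes Filho and Nussenzveig Lopes \cite{BLN} obtained bounded non-conservative solutions from the planar Euler equations with a passive scalar,
\begin{equation}\label{planar}
\partial_tu+\ddiv(u\otimes u)+\nabla p=0,\qquad \partial_t\theta+\ddiv(\theta u)=0,\qquad\ddiv u=0 .
\end{equation}
Miao, Nie and Ye \cite{MNY} used the ansatz $v=(u,\theta)$, $B=\theta e_3$, together with the Newton--Nash iteration of Giri and Radu \cite{GR}, to violate conservation of $\mathcal E$ and $\mathcal H^\times$ at every exponent below $1/3$. These solutions have $\mathcal H=0$. Without symmetry assumptions, Beekie, Buckmaster and Vicol \cite{BBV} found finite-energy solutions with non-constant $\mathcal H$. Faraco, Lindberg and Sz\'ekelyhidi found bounded non-conservative solutions, first with $\mathcal H=0$ \cite{FLS1} and then with $\mathcal H\neq0$ \cite{FLS2}.

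The first H\"older continuous examples with $\mathcal H\ne0$ are due to Enciso, Pe\~nafiel-Tom\'as and Peralta-Salas \cite{EPP}, with exponent $1/200$. Giardi and Sz\'ekelyhidi reached every exponent below $1/5$ in \cite{GS1}, and later every exponent below $1/3$ in \cite{GS2}. All three works keep the induction equation exact by perturbing with volume-preserving diffeomorphisms. In \cite{GS1,GS2} this involves Lie--Taylor expansions, charts adapted to the magnetic field, and a second-order equation for the displacement.

We need none of these tools, because our solutions are locally of the reduced type \eqref{planar} wherever they are not smooth. This suffices for Theorem \ref{main}. It does not reproduce the iteration of \cite{GS1} on general three-dimensional backgrounds, nor the larger range of exponents in \cite{GS2}.

\subsection{Overview of the Construction}\leavevmode

\noindent\textbf{Reduction to a Slab.} Every field $\bar B=(0,\bar B_2(x_1),\bar B_3(x_1))$ is a static solution of \eqref{MHD}. It can have nonzero helicity and still equal $e_3$ on a slab. Inside that slab we insert $v=(u,\theta)$, $B=(1+\theta)e_3$, following the ansatz of \cite{MNY}. So it is enough to find a solution of \eqref{planar} that is \emph{supported in a strip} and for which $\int\theta^2$ drops to zero. A spatial separation between the oscillations and the magnetic field also appears in the two-dimensional MHD result of \cite{MNY}.

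\smallskip
\noindent\textbf{Channel Flows.} The schemes of \cite{GR,MNY} separate waves of different directions in time. The required velocity corrector is nonlocal and does not respect the strip. We let the waves overlap instead. As observed in \cite{CDS}, a sum of planar waves with the same wavelength is a steady Euler flow $W=\nabla^\perp\Psi$, and its average $\langle W\otimes W\rangle$ can cancel a Reynolds stress.

To treat the scalar, we make one of the waves much stronger than the others. The added stress is absorbed by the pressure, and $W$ acquires channels of open streamlines running in alternating directions. We take a function of $\Psi$ supported in these channels and give it the sign of the direction of flow. This produces a mean-zero steady scalar $\Theta$ with nonzero flux $\langle\Theta W\rangle$. Such channels are familiar from cat's-eye flows \cite{CS}. Using them to cancel a stress and a flux simultaneously is the main new ingredient of the proof.

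\smallskip
\noindent\textbf{Alternating Directions.} Channels carry flux in one direction only, so we alternate in time between vertical and horizontal ones (compare the alternating shears of \cite{AV}). The resulting discrepancy is removed by a temporal corrector of the kind introduced by Cheskidov and Luo \cite{CL}. It is needed only in the scalar equation, where it is local.

\smallskip
\noindent\textbf{Potentials.} Both perturbations are derivatives of explicit potentials, and all errors are written directly in divergence form. No singular integrals appear in the estimates. Localization by potentials goes back to \cite{DS1}; compactly supported $C^{1/5^-}$ Euler flows in three dimensions were constructed in \cite{IO}.

\smallskip
\noindent\textbf{The Exponent.} Our use of transported phases, time cut-offs and one material derivative of the stress follows the $C^{1/5^-}$ schemes for Euler \cite{Isett1,BDIS}. Choose units in which $\nabla u$ and the errors have size one. Waves of frequency $\lambda$ that live for a time $\eps$ leave an error $\eps+(\eps\lambda)^{-1}$, so we take $\lambda=\eps^{-2}$. To restore the units, we multiply velocities by $\eps^{-1/2}$ and lengths by $\eps^{-5/2}$. The ratio of these exponents is $1/5$. As in \cite{CoDS}, the same small parameter serves at every step.

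\subsection{Subsolutions and Iterative Proposition}
A \textit{subsolution} is a smooth tuple $U=(u,\theta,p,R,F)$ on $\R^2\times\R$, with $R$ a symmetric matrix field and $F$ a vector field, which solves
\begin{equation}\label{relaxed}
\begin{cases}
\partial_tu+\ddiv(u\otimes u+R)+\nabla p=0,\\
\partial_t\theta+\ddiv(\theta u+F)=0,\\
\ddiv u=0
\end{cases}
\end{equation}
and has period $2\pi L$ in $x_2$ for some positive integer $L$. It has \textit{extent} $(r,T)$ if $U=0$ for $|x_1|\ge r$ and $(R,F)=0$ for $|t|\ge T$.

Let $\|\cdot\|_0$ denote the supremum of the Euclidean norm over space and time. Given $\eps>0$, put
\[
D_u=\partial_t+u\cn,\qquad \|f\|_u=\|f\|_0+\eps^2\|\nabla f\|_0+\eps^2\|D_uf\|_0 .
\]
Directly from the definition,
\begin{equation}\label{normrules}
\|fg\|_u\le\|f\|_u\|g\|_u,\qquad \|f\|_{\tilde u}\le\big(1+\|\tilde u-u\|_0\big)\|f\|_u .
\end{equation}
The iterative assumptions are
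\begin{subequations}\label{assumptions}
\begin{align}
\|\nabla f\|_0\le1,\quad\|D_uf\|_0&\le\eps^{-1}&&\text{for }f=u,\theta,\\
\|f\|_0\le1,\quad\|\nabla f\|_0\le1,\quad\|D_uf\|_0&\le1&&\text{for }f=R,F.
\end{align}
\end{subequations}

\begin{prop}[Iterative Proposition]\label{iterative}
There is an absolute integer constant $C_0\ge1$ with the following property. Let $\eps^{-1}\ge2$ be an integer, and let $U$ be a subsolution of extent $(r,T)$ satisfying \eqref{assumptions}. Then there is a subsolution $\tilde U$ with the same period and extent $(r+2,T+2)$, equal to $U$ for $|t|\ge T+2$, such that
\begin{subequations}\label{conclusions}
\begin{align}
\|\tilde f-f\|_{\tilde u}&\le C_0&&\text{for }f=u,\theta,p,\label{increment}\\
\|\nabla\tilde f\|_0+\|D_{\tilde u}\tilde f\|_0&\le C_0\eps^{-2}&&\text{for }f=u,\theta,\label{gradient}\\
\|\tilde f\|_{\tilde u}&\le C_0\eps&&\text{for }f=R,F.\label{error}
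\end{align}
\end{subequations}
\end{prop}

Section \ref{velocity} constructs $(\tilde u,\tilde p,\tilde R)$ and Section \ref{scalar} constructs $(\tilde\theta,\tilde F)$. The proposition and the theorem are deduced in Section \ref{conclusion}. Two lemmas are used along the way. The one on channel flows is proved in Section \ref{channels}, and the one on mollification and transport in Appendix \ref{tools}.

\subsection{Parameters}\label{parameters}
Given $\gamma<1/5$, fix an integer $\sigma\ge2$ so large that
\begin{equation}\label{choice}
\eps^{-1}:=C_0\sigma^2,\qquad \mu:=C_0\sigma\eps^{-2}=C_0^3\sigma^5
\qquad\text{satisfy}\qquad \mu^\gamma<\sigma .
\end{equation}
The rescaling
\[
\mathcal ZU(x,t)=(\sigma u,\sigma\theta,\sigma^2p,\sigma^2R,\sigma^2F)\Big(\frac x\mu,\frac{\sigma t}\mu\Big)
\]
is a symmetry of \eqref{relaxed}, and it multiplies the period by the integer $\mu$.

\begin{lemma}[Rescaling]\label{rescaling}
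If $\tilde U$ satisfies \eqref{gradient} and \eqref{error}, then $\mathcal Z\tilde U$ satisfies \eqref{assumptions}.
\end{lemma}

\begin{proof}
Under $\mathcal Z$, a space derivative gains a factor $1/\mu$ and a material derivative gains a factor $\sigma/\mu$. The five quantities in \eqref{assumptions} are therefore at most
\[
\frac{\sigma C_0}{\mu\eps^2}=1,\qquad \frac{\sigma^2C_0}{\mu\eps^2}=\sigma,\qquad
\sigma^2C_0\eps=1,\qquad\frac{\sigma^2C_0}{\mu\eps}=\sigma\eps,\qquad\frac{\sigma^3C_0}{\mu\eps}=\sigma^2\eps,
\]
in this order. Since $\sigma^2\eps\le1$, the claim follows.
\end{proof}

\section{Velocity Stage}\label{velocity}

In this section and the next, $\eps$ and $U$ are as in Proposition \ref{iterative}, and
\[
\lambda=\eps^{-2}.
\]
Implicit constants may depend on the number of derivatives and on fixed cut-offs and profiles. They never depend on $\eps$, on the index $j$ below, or on $U$, its period or its extent. We write $a^\perp=(-a_2,a_1)$ and $\nabla^\perp=(-\partial_2,\partial_1)$.

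\subsection{Space Mollification and Transport}
Let $f_\eps=f*\eta_\eps$ be the spatial mollification by a standard nonnegative kernel supported in the ball of radius $\eps$. Set
\[
D_t=\partial_t+u_\eps\cn,\qquad\|\cdot\|_*=\|\cdot\|_{u_\eps},\qquad
\mathcal LX=D_tX-X\cn u_\eps .
\]
Since $\ddiv u_\eps=0$, every vector field $X$ satisfies
\begin{equation}\label{lie}
\partial_t\ddiv X+\ddiv(u_\eps\ddiv X)=\ddiv\mathcal LX .
\end{equation}

\begin{definition}
We write $f=O(\eps^s)$ if $\|\nabla^nf\|_*\lesssim\eps^s\lambda^n$ for every $n\ge0$. We call $f$ \textit{slow} if $f=O(1)$ and $\nabla f=O(1)$.
\end{definition}

By \eqref{normrules} and the Leibniz rule,
\[
O(\eps^s)\,O(\eps^{s'})=O(\eps^{s+s'}),\qquad\lambda^{-1}\nabla O(\eps^s)=O(\eps^s),
\]
and products of slow functions are slow. We use these rules without further comment.

\smallskip
\noindent\textbf{Time Cut-offs.} Let $t_j=j\eps$ and $I_j=[t_j-2\eps,t_j+2\eps]$. For a fixed $g\in C_c^\infty(-2,2)$ write $g_j(t)=g(t/\eps-j)$. Both $g_j$ and $\eps\partial_tg_j$ are slow.

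Norms of objects indexed by $j$ are taken on $\R^2\times I_j$, and \emph{sums over $j$ run over the integers with $|t_j|\le T+2\eps$}. Each summand will carry a cut-off supported in $I_j$. As these intervals have bounded overlap, a sum obeys the same bounds as its terms.

Fix $0\le\chi\in C_c^\infty(-\frac34,\frac34)$ with $\sum_{n\in\Z}\chi(s-n)^2=1$. Then $\chi=1$ on $[-\frac14,\frac14]$, and $\sum_j\chi_j^2=1$ for $|t|\le T$.

\smallskip
\noindent\textbf{Transported Quantities.} Define $\Phi_j$, $R_j$ and $F_j$ by
\[
D_t(\Phi_j,R_j,F_j)=0,\qquad(\Phi_j,R_j,F_j)=(x,R_\eps,F_\eps)\quad\text{at }t=t_j .
\]
Let $\rho=\rho(x_1)$ be smooth, equal to $1$ for $|x_1|\le r+1$ and to $0$ for $|x_1|\ge r+2$, with derivatives bounded independently of $r$. Since $u_\eps$, $R_\eps$ and $F_\eps$ vanish for $|x_1|\ge r+1$, so do $R_j$ and $F_j$. Hence
\begin{equation}\label{rho}
D_t\rho=0,\qquad\rho R_j=R_j,\qquad\rho F_j=F_j .
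\end{equation}

A \textit{profile} is a fixed smooth function $G(S,y)$ of a symmetric $2\times2$ matrix $S$ with $|S|<2$ and of $y\in\T^2$. As $|R_j|\le1$, we may set
\[
[G]_j=G(R_j,\lambda\Phi_j),\qquad\text{so that}\qquad D_t[G]_j=0 .
\]
This function has period $2\pi L$ in $x_2$, because $R_j$ and $\Phi_j-x$ do and $\lambda L$ is an integer.

\begin{lemma}[Mollification and Transport Estimates]\label{estimates}
We have
\begin{equation}\label{approx}
\|u-u_\eps\|_*+\|\theta-\theta_\eps\|_*+\|R-R_j\|_*+\|F-F_j\|_*\lesssim\eps .
\end{equation}
Moreover, $\nabla u_\eps=O(1)$, $\nabla\theta_\eps=O(1)$, and $\rho$, $R_j$, $F_j$ are slow. For every profile $G$ and every slow function $a$,
\begin{equation}\label{fast}
[G]_j=O(1),\qquad\lambda^{-1}\nabla\big(a[G]_j\big)=a[\nabla_yG]_j+O(\eps).
\end{equation}
\end{lemma}

The proof is in Appendix \ref{tools}.

\subsection{Geometric Constructions}
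The objects in this subsection depend only on the parity of $j$. Put
\[
\begin{aligned}
\Lambda_j&=\{\pm(5,0),\pm(4,3),\pm(4,-3)\},&\zeta_j&=e_2&&\text{for $j$ even},\\
\Lambda_j&=\{\pm(0,5),\pm(3,4),\pm(3,-4)\},&\zeta_j&=e_1&&\text{for $j$ odd}.
\end{aligned}
\]
The two families are disjoint, and all their elements have length $5$.

\begin{lemma}[Channel Flows]\label{blocks}
There are smooth positive functions $a_k=a_{-k}$ on $\{|S|<2\}$, constant diagonal matrices $M_j$, and real profiles $\Xi_j$ (a vector) and $\Gamma_j$ (a scalar) with the following properties. First,
\begin{equation}\label{stress}
\sum_{k\in\Lambda_j}a_k(S)^2\,k^\perp\otimes k^\perp=M_j+S .
\end{equation}
Second, the profiles
\[
\Psi_j=\sum_{k\in\Lambda_j}a_k(S)e^{ik\cdot y},\qquad W_j=\nabla_y^\perp\Psi_j,\qquad\Theta_j=\ddiv_y\Xi_j
\]
satisfy
\begin{equation}\label{flux}
\Theta_jW_j=\zeta_j+\nabla_y^\perp\Gamma_j .
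\end{equation}
\end{lemma}

The proof is in Section \ref{channels}. We abbreviate $[\Psi_j]_j$ to $[\Psi]_j$, and similarly for the other profiles.

\subsection{The Perturbation}
Define
\[
V=-\frac1{25\lambda^2}\sum_j\chi_j\rho\,[\nabla_y\Psi]_j,\qquad\psi=\ddiv V,\qquad w=\nabla^\perp\psi,\qquad\tilde u=u+w .
\]
Clearly $\ddiv\tilde u=0$. Since $\Delta_y\Psi_j=-25\Psi_j$, two applications of \eqref{fast} give
\begin{equation}\label{w}
\lambda\psi=\sum_j\chi_j\rho\,[\Psi]_j+O(\eps),\qquad w=\sum_j\chi_j\rho\,[W]_j+O(\eps).
\end{equation}
Thus $V=O(\eps^4)$, $\psi=O(\eps^2)$ and $w=O(1)$. In $D_tV$ only the factors $\chi_j$ are differentiated, so $\mathcal LV=O(\eps^3)$.

\subsection{Reynolds Stress}

\begin{lemma}[Linear Error]\label{linear}
There is a symmetric $R^{lin}=O(\eps)$, supported in the support of $V$, such that
\[
\partial_tw+\ddiv(u_\eps\otimes w+w\otimes u_\eps)=\ddiv R^{lin}.
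\]
\end{lemma}

\begin{proof}
For a vector field $X$, let $\mathcal SX=\nabla^\perp X+(\nabla^\perp X)^\top$. Then
\[
\ddiv\mathcal SX=\nabla^\perp\ddiv X,\qquad
\mathcal S(\psi u_\eps)=\psi\,\mathcal Su_\eps+u_\eps\otimes w+w\otimes u_\eps .
\]
By \eqref{lie}, $\partial_t\psi=\ddiv(\mathcal LV-\psi u_\eps)$. Applying $\nabla^\perp$ gives $\partial_tw=\ddiv\mathcal S(\mathcal LV-\psi u_\eps)$. We may therefore take
\[
R^{lin}=\mathcal S\mathcal LV-\psi\,\mathcal Su_\eps=O(\eps)+O(\eps^2).\qedhere
\]
\end{proof}

\begin{lemma}[Quadratic Error]\label{quadratic}
There are a scalar $P=O(1)$ and a symmetric matrix field $N$ with $\ddiv N=0$, both supported in the union of the supports of the $\chi_j\rho$, such that
\[
w\otimes w=\sum_j\chi_j^2R_j+P\,\Id+N+O(\eps).
\]
\end{lemma}

\begin{proof}
For $k\in\Lambda_j$, let $E_{jk}=\chi_j\rho\,[a_ke^{ik\cdot y}]_j$. By \eqref{w}, $w=i\sum_{j,k}E_{jk}k^\perp+O(\eps)$. Hence
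\[
w\otimes w=-\re\sum_{j,k}\sum_{j',l}E_{jk}E_{j'l}\,Q_{kl}+O(\eps),\qquad
Q_{kl}=\tfrac12\big(k^\perp\otimes l^\perp+l^\perp\otimes k^\perp\big),
\]
and only terms with $|j-j'|\le1$ contribute.

\smallskip
\noindent\textit{Terms with $k+l=0$.} Here $j=j'$, because the even and odd families are symmetric and disjoint. By \eqref{stress} and \eqref{rho}, these terms add up to $\sum_j\chi_j^2(R_j+\rho^2M_j)$. As $M_j$ is diagonal,
\[
\chi_j^2\rho^2M_j=\chi_j^2\rho^2M_j^{11}\,\Id+\chi_j^2\rho^2\big(M_j^{22}-M_j^{11}\big)\,e_2\otimes e_2 .
\]
We put the first part into $P\,\Id$. The second is divergence-free, since $\chi_j\rho$ does not depend on $x_2$, and we put it into $N$.

\smallskip
\noindent\textit{Terms with $m=k+l\ne0$.} Since $|k|=|l|=5$, we have $Q_{kl}m^\perp=\frac12(25+k\cdot l)\,m^\perp$. A symmetric $2\times2$ matrix with eigenvector $m^\perp$ has the form
\[
Q_{kl}=\alpha\,\Id+\beta\,m^\perp\otimes m^\perp,\qquad\alpha,\beta\in\R .
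\]
Let $E=E_{jk}E_{j'l}=O(1)$. By \eqref{fast} and the product rule, $\lambda^{-1}\nabla E=imE+O(\eps)$. Using this twice gives
\[
-E\,Q_{kl}=-\alpha E\,\Id+\beta\lambda^{-2}(\nabla^\perp\otimes\nabla^\perp)E+O(\eps).
\]
The second term is symmetric and divergence-free. We put the real parts of the first two terms into $P\,\Id$ and $N$, respectively.
\end{proof}

Now set $\tilde p=p-P$ and
\begin{equation}\label{newR}
\tilde R=\big(R-w\otimes w+P\,\Id+N\big)-R^{lin}-(u-u_\eps)\otimes w-w\otimes(u-u_\eps).
\end{equation}
This matrix is symmetric. By Lemma \ref{linear} and $\ddiv N=0$,
\[
\partial_tw+\ddiv\big(u\otimes w+w\otimes u+w\otimes w+\tilde R-R\big)-\nabla P=0,
\]
so $(\tilde u,\tilde p,\tilde R)$ solves the first equation of \eqref{relaxed}. Since $R=\sum_j\chi_j^2R$, Lemma \ref{quadratic} shows that the first bracket in \eqref{newR} equals $\sum_j\chi_j^2(R-R_j)+O(\eps)$. From \eqref{approx} and \eqref{normrules} we conclude that
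\begin{equation}\label{Rbound}
\|\tilde R\|_*\lesssim\eps .
\end{equation}

\section{Scalar Stage}\label{scalar}

\subsection{The Perturbation}
Let $\varphi(s)=\chi(s)^2+\chi(s-1)^2$. For $|t|\le T$, the $\varphi_j$ with $j$ even sum to $1$, and so do those with $j$ odd. Therefore $F=\sum_j\varphi_j(F\cdot\zeta_j)\zeta_j$. The functions $f_j=F_j\cdot\zeta_j$ are slow and satisfy $D_tf_j=0$. By \eqref{approx},
\begin{equation}\label{Fsplit}
\Big\|F-\sum_j\varphi_jf_j\zeta_j\Big\|_*\lesssim\eps .
\end{equation}

We deliver the flux $\varphi_jf_j\zeta_j$ during the time when only the $j$-th channel flow is present. Fix $g\in C_c^\infty(-\frac14,\frac14)$ with $\int g=\int\varphi$, and let $h\in C_c^\infty(-2,2)$ be the primitive of $\varphi-g$. Define
\[
Y=\sum_jf_j\Big(\lambda^{-1}g_j[\Xi]_j+\eps h_j\zeta_j\Big),\qquad\vartheta=\ddiv Y,\qquad\tilde\theta=\theta+\vartheta .
\]
The term containing $h_j$ is the temporal corrector. We have $Y=O(\eps)$. By \eqref{fast} and $\nabla f_j=O(1)$,
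\begin{equation}\label{theta}
\vartheta=\sum_jg_jf_j[\Theta]_j+O(\eps)=O(1).
\end{equation}

\subsection{Scalar Flux}
In $D_tY$ only the time cut-offs are differentiated. Since $\lambda^{-1}\partial_tg_j=O(\eps)$, $\eps\partial_th_j=\varphi_j-g_j$ and $Y\cn u_\eps=O(\eps)$, we get
\begin{equation}\label{LY}
\mathcal LY=\sum_j(\varphi_j-g_j)f_j\zeta_j+O(\eps).
\end{equation}
On the support of $g_jf_j$ we have $\chi_j\rho=1$, and $\chi_{j'}=0$ for $j'\ne j$. Hence \eqref{w}, \eqref{theta}, \eqref{flux} and \eqref{fast} give
\begin{equation}\label{thetaw}
\vartheta w=\sum_jg_jf_j[\Theta W]_j+O(\eps)=\sum_jg_jf_j\zeta_j+\nabla^\perp\Omega+O(\eps),
\end{equation}
where $\Omega=\lambda^{-1}\sum_jg_jf_j[\Gamma]_j$. We set
\begin{equation}\label{newF}
\tilde F=\big(F-\mathcal LY-\vartheta w+\nabla^\perp\Omega\big)+\psi\nabla^\perp\theta_\eps-\vartheta(u-u_\eps)-(\theta-\theta_\eps)w .
\end{equation}
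By \eqref{lie},
\[
\partial_t\vartheta+\ddiv\big(\vartheta u+\theta w+\vartheta w+\tilde F-F\big)
=\partial_t\vartheta+\ddiv(\vartheta u_\eps-\mathcal LY)+\ddiv\nabla^\perp(\Omega+\psi\theta_\eps)=0,
\]
so $(\tilde u,\tilde\theta,\tilde F)$ solves the second equation of \eqref{relaxed}.

By \eqref{LY} and \eqref{thetaw}, the first bracket in \eqref{newF} equals $F-\sum_j\varphi_jf_j\zeta_j+O(\eps)$, which is controlled by \eqref{Fsplit}. The next term is $O(\eps^2)$, and the last two are controlled by \eqref{approx}. Thus
\begin{equation}\label{Fbound}
\|\tilde F\|_*\lesssim\eps .
\end{equation}

\section{Conclusion}\label{conclusion}

\subsection{Proof of the Iterative Proposition \ref{iterative}}
We have shown that $\tilde U=(\tilde u,\tilde\theta,\tilde p,\tilde R,\tilde F)$ solves \eqref{relaxed}. Every term of $\tilde U-U$ is smooth and has period $2\pi L$ in $x_2$. Every term also vanishes for $|x_1|\ge r+2$ and for $|t|\ge T+4\eps$. As $4\eps\le2$, the claims about period and extent hold.

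Since $\|\tilde u-u_\eps\|_0\lesssim1$, \eqref{normrules} gives $\|\cdot\|_{\tilde u}\lesssim\|\cdot\|_*$. So \eqref{increment} follows from $w,\vartheta,P=O(1)$, and \eqref{error} follows from \eqref{Rbound} and \eqref{Fbound}. Finally, for $f=u,\theta$,
\[
\nabla\tilde f=\nabla f+\nabla(\tilde f-f),\qquad D_{\tilde u}\tilde f=D_uf+w\cn f+D_{\tilde u}(\tilde f-f),
\]
and \eqref{gradient} follows from \eqref{assumptions} and \eqref{increment}. All constants involved are absolute, and we take $C_0$ to be an integer larger than all of them.\qed

\subsection{Proof of the Main Theorem \ref{main}}
Let $\sigma$, $\eps$ and $\mu$ be as in \eqref{choice}.

\smallskip
\noindent\textbf{Initial Subsolution.} Choose $0\ne b\in C_c^\infty(-1,1)$, and a smooth $\omega(t)$ equal to $1$ for $t\le-1$ and to $0$ for $t\ge1$. Put
\[
u_0=0,\qquad\theta_0=\omega(t)b'(x_1),\qquad p_0=0,\qquad R_0=0,\qquad F_0=-\omega'(t)b(x_1)e_1 .
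\]
From now on, subscripts on these fields count iterations. The tuple $U_0$ is a subsolution of period $2\pi$ and extent $(1,1)$. After multiplying $b$ by a small constant, it satisfies \eqref{assumptions}.

\smallskip
\noindent\textbf{Convergence of the Scheme.} Suppose that $U_q$ has period $2\pi$ and extent $(r_q,T_q)$, and that $\mathcal Z^qU_q$ satisfies \eqref{assumptions}. Apply Proposition \ref{iterative} to $\mathcal Z^qU_q$, and let $U_{q+1}$ be the image of the result under $\mathcal Z^{-q}$. Then $U_{q+1}$ has period $2\pi$. By Lemma \ref{rescaling}, $\mathcal Z^{q+1}U_{q+1}$ satisfies \eqref{assumptions}, so the process continues indefinitely. The extents obey
\[
r_{q+1}=r_q+2\mu^{-q},\qquad T_{q+1}=T_q+2(\sigma/\mu)^q .
\]
Hence $r_q,T_q\le5$, and $U_q=U_0$ for $|t|\ge5$.

Undoing the scaling in \eqref{increment}, we find for $f=u,\theta,p$ that
\[
\|f_{q+1}-f_q\|_0\le C_0\sigma^{-q},\qquad
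\|\nabla(f_{q+1}-f_q)\|_0+\|D_{u_{q+1}}(f_{q+1}-f_q)\|_0\le C_0\eps^{-2}\sigma^{-q}\mu^q .
\]
The first bound gives $\|u_q\|_0\le2C_0$. The second therefore controls $\partial_t(f_{q+1}-f_q)$ as well. Interpolating in space-time,
\[
\|f_{q+1}-f_q\|_{C^\gamma(\R^2\times\R)}\le C(\mu^\gamma/\sigma)^q,
\]
with $C$ independent of $q$. This is summable by \eqref{choice}. Also $\|R_q\|_0,\|F_q\|_0\le\sigma^{-2q}$. So $(u_q,\theta_q,p_q)$ converges in $C^\gamma$ to a weak solution of \eqref{planar}.

We compose this solution with $(x,t)\mapsto(10x,10t)$ and multiply the scalar by a small positive constant. The result is a weak solution $(u,\theta,p)\in C^\gamma$ of \eqref{planar} which is $2\pi$-periodic in $x_2$, vanishes for $|x_1|\ge\frac12$, and satisfies
\begin{equation}\label{ends}
|\theta|\le\tfrac12,\qquad(u,\theta)|_{t=-1}=\big(0,\theta_-(x_1)\big),\qquad(u,\theta)|_{t=1}=0 .
\end{equation}
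Here $\theta_-$ has zero integral and is not identically zero.

\smallskip
\noindent\textbf{Embedding in a Helical Field.} Let $c=(c_2,c_3):\T\to\R^2$ be a smooth simple closed curve with $c'\ne0$ everywhere and
\[
c'(s)=(1,0)\quad\text{for }|s|\le1,\qquad c'(s)=(0,-1)\quad\text{for }|s-\pi|\le1 .
\]
A large square with rounded corners, traversed clockwise at a suitable speed, will do. Put
\[
\bar A=\big(0,c_2(x_1),c_3(x_1)\big),\qquad\bar B=\curl\bar A=\big(0,-c_3'(x_1),c_2'(x_1)\big).
\]
Then $\bar B$ vanishes nowhere and $\bar B\cn\bar B=0$, so $(0,\bar B,0)$ solves \eqref{MHD}. By Green's formula,
\begin{equation}\label{area}
\Big|\int_{\T^3}\bar A\cdot\bar B\dd x\Big|=4\pi^2\Big|\int_\T(c_3c_2'-c_2c_3')\dd s\Big|=8\pi^2\,(\text{area enclosed by }c)>0 .
\end{equation}

Define the velocity, the magnetic field and the pressure on $\T^3\times\R$ by
\[
\begin{cases}
\big((u_1,u_2,\theta),\ (1+\theta)e_3,\ p\big)(x_1,x_2,t)&\text{if }|x_1|<1,\\
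\big((u_1,\theta,u_2),\ (1+\theta)e_2,\ p\big)(x_1-\pi,x_3,t)&\text{if }|x_1-\pi|<1,\\
(0,\bar B,0)&\text{otherwise},
\end{cases}
\]
where $u_1,u_2$ now denote the components of $u$. The second slab serves only to remove the translation symmetry.

In the first slab nothing depends on $x_3$, and $B$ is parallel to $e_3$. Hence $\ddiv B$, $\ddiv(B\otimes B)$ and $\ddiv(v\otimes B)$ vanish, and \eqref{MHD} reduces to \eqref{planar}. The same holds in the second slab, with $x_2$ and $x_3$ exchanged. Outside $\{|x_1|\le\frac12\}\cup\{|x_1-\pi|\le\frac12\}$, the fields equal $(0,\bar B,0)$. These three open sets cover $\T^3$, so we have a weak solution of class $C^\gamma(\T^3\times\R)$. By \eqref{ends}, $B$ vanishes nowhere.

\smallskip
\noindent\textbf{The Three Invariants.} At $t=1$ we have $(v,B)=(0,\bar B)$. The mean of $B$ is conserved, so it is zero at all times. Let $\delta=4\pi^2\int\theta_-^2\dd x_1>0$. From \eqref{ends} and $\int\theta_-=0$,
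\[
\mathcal E(-1)-\mathcal E(1)=4\delta,\qquad\mathcal H^\times(-1)-\mathcal H^\times(1)=2\delta .
\]
The kinetic and the magnetic part of $\mathcal E$ each drop by $2\delta$.

For the magnetic helicity, mollify the induction equation in space at scale $\ell$ to get $\partial_tB_\ell=\curl(v\times B)_\ell$. The helicity of $B_\ell$ then has time derivative $2\int(v\times B)_\ell\cdot B_\ell\dd x$. As $\ell\to0$, this tends to $2\int(v\times B)\cdot B\dd x=0$, uniformly in time. So $\mathcal H$ is constant, and it is nonzero by \eqref{area}.

\smallskip
\noindent\textbf{Absence of a Translation Symmetry.} Suppose that $(v,B)$ is constant along $\xi\in\R^3$. Since $v(\cdot,-1)$ is a non-constant function of $x_1$ alone, $\xi_1=0$. If $\xi_2\ne0$, the first slab shows that $(u,\theta)$ is independent of $x_2$. Then $\partial_1u_1=0$, so $u_1=0$ and $\partial_t\theta=0$, contradicting \eqref{ends}. The second slab rules out $\xi_3\ne0$ in the same way. Thus $\xi=0$.\qed

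\section{Channel Flows}\label{channels}

\begin{proof}[Proof of Lemma \ref{blocks}]
The clockwise rotation by $\pi/2$ maps the even family to the odd one and $e_2$ to $e_1$. It also preserves the class of diagonal matrices and commutes with $\perp$. It is therefore enough to treat even $j$, and we drop the index.

\smallskip
\noindent\textbf{The Stress.} Let $k_0=(5,0)$ and $k_\pm=(4,\pm3)$. The matrices
\[
k_0^\perp\otimes k_0^\perp=\begin{pmatrix}0&0\\0&25\end{pmatrix},\qquad
k_\pm^\perp\otimes k_\pm^\perp=\begin{pmatrix}9&\mp12\\\mp12&16\end{pmatrix}
\]
form a basis of the symmetric matrices. So there are linear functions $\ell_0,\ell_+,\ell_-$ with
\[
S=2\sum_{\nu\in\{0,+,-\}}\ell_\nu(S)\,k_\nu^\perp\otimes k_\nu^\perp .
\]
Set
\[
a_{k_\pm}=(d+\ell_\pm)^{1/2},\qquad a_{k_0}=(d_0+\ell_0)^{1/2},\qquad a_{-k}=a_k .
\]
We first take $d$, and then $d_0$, so large that on $\{|S|\le2\}$ the radicands are positive and
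\begin{equation}\label{dominant}
a_{k_0}\ge a_{k_+}+a_{k_-}+1 .
\end{equation}
Then \eqref{stress} holds with $M=\operatorname{diag}(36d,\ 64d+50d_0)$.

\smallskip
\noindent\textbf{The Flux.} The stream function is
\[
\Psi=2a_{k_0}\cos5y_1+2a_{k_+}\cos(k_+\cdot y)+2a_{k_-}\cos(k_-\cdot y).
\]
By \eqref{dominant}, $(-1)^n\Psi\ge2$ on the line $y_1=n\pi/5$, for every $n\in\Z$. Choose a smooth $H:\R\to\R$ equal to $\pi/10$ on $(-\infty,-1]$ and to $-\pi/10$ on $[1,\infty)$. Define
\[
\Theta=(-1)^nH'(\Psi)\qquad\text{on the strip }\Sigma_n=\{n\pi/5\le y_1\le(n+1)\pi/5\}.
\]
Since $H'(\Psi)$ vanishes near the edges of the strips, $\Theta$ is smooth in $(S,y)$. It is also $2\pi$-periodic in $y$. The map $y\mapsto-y$ preserves $\Psi$ and sends $\Sigma_n$ to $\Sigma_{-n-1}$, so $\Theta$ is odd and has zero mean. Thus $\Theta=\ddiv_y\Xi$ for the profile $\Xi=\nabla_y\Delta_y^{-1}\Theta$.

On $\Sigma_n$ we have $\Theta W=(-1)^n\nabla_y^\perp H(\Psi)$, so $\Theta W$ is divergence-free. Its first component is a $y_2$-derivative and has zero mean. For its second component,
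\[
\int_{n\pi/5}^{(n+1)\pi/5}(-1)^n\partial_{y_1}H(\Psi)\dd y_1=\frac\pi{10}+\frac\pi{10}=\frac\pi5,
\]
which is the width of the strip. Hence $\Theta W$ has mean $e_2$. The field $\Theta W-e_2$ is then divergence-free with zero mean on $\T^2$. It therefore equals $\nabla_y^\perp\Gamma$ for the profile $\Gamma=\Delta_y^{-1}\nabla_y^\perp\cdot(\Theta W)$, which is \eqref{flux}.
\end{proof}

\appendix

\section{Tools from Analysis}\label{tools}

\begin{proof}[Proof of Lemma \ref{estimates}]
\textbf{Mollification.} For $f=u,\theta,R,F$, the bound $\|\nabla f\|_0\le1$ gives
\begin{equation}\label{moll}
\|f-f_\eps\|_0\le\eps,\qquad\|\nabla^nf_\eps\|_0\lesssim\eps^{1-n}\quad(n\ge1),\qquad\|D_tf\|_0\le\|D_uf\|_0+\eps .
\end{equation}
Now let $f=u$ or $f=\theta$, and let $n\ge0$. At each time,
\[
D_t\nabla^nf_\eps(x)=\int\nabla^n\eta_\eps(x-x')\Big(D_uf(x')+\big(u_\eps(x)-u(x')\big)\cn f(x')\Big)\dd x' .
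\]
On the support of the integrand, $|u_\eps(x)-u(x')|\le2\eps$. So \eqref{assumptions} yields $\|D_t\nabla^nf_\eps\|_0\lesssim\eps^{-1-n}$. Together with \eqref{moll}, this gives
\[
\|f-f_\eps\|_*\lesssim\eps,\qquad\|\nabla^{n+1}f_\eps\|_*\lesssim\eps^{-n}\le\lambda^n .
\]
These are the claims about $u$ and $\theta$.

\smallskip
\noindent\textbf{Transport.} Suppose $D_tf=0$. Differentiating and using \eqref{moll}, we get the pointwise bound
\[
|D_t\nabla^nf|\lesssim\sum_{m=1}^n\eps^{m-n}|\nabla^mf|\qquad(n\ge1).
\]
Induction on $n$ and Gr\"onwall's inequality along the trajectories of $u_\eps$ then give the following. If $K>0$, $\nu\ge\eps^{-1}$, and $|\nabla^nf(\cdot,t_j)|\lesssim K\nu^n$ for all $n\ge1$, then on $\R^2\times I_j$
\begin{equation}\label{transport}
\|\nabla^nf\|_0+\|D_t\nabla^nf\|_0\lesssim K\nu^n\qquad(n\ge1).
\end{equation}

We apply this with $K=\eps$ and $\nu=\eps^{-1}$ to $f=\rho,R_j,F_j,\Phi_j$. It follows that $\rho$, $R_j$ and $F_j$ are slow, and that $\|\nabla^{n+1}\Phi_j\|_*\lesssim\eps^{-n}\le\eps\lambda^n$ for $n\ge1$.

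Next, let $f$ be one of $R-R_j$, $F-F_j$ and $\nabla\Phi_j-\Id$. By \eqref{assumptions}, \eqref{moll} and \eqref{transport},
\[
|f(\cdot,t_j)|\le\eps,\qquad\|D_tf\|_0\lesssim1,\qquad\|\nabla f\|_0\lesssim\eps^{-1}.
\]
Integrating along trajectories for a time at most $2\eps$ gives $\|f\|_0\lesssim\eps$, and hence $\|f\|_*\lesssim\eps$. This completes the proof of \eqref{approx}, and it shows that $\nabla\Phi_j=\Id+O(\eps)$.

\smallskip
\noindent\textbf{Profiles.} At $t=t_j$ we have $[G]_j=G(R_\eps,\lambda x)$. By the chain rule and \eqref{moll}, its derivatives of order $n$ are $\lesssim\lambda^n$. So \eqref{transport} with $K=1$ and $\nu=\lambda$ gives $[G]_j=O(1)$. Finally,
\[
\lambda^{-1}\partial_i\big(a[G]_j\big)=a\,\partial_i\Phi_j\cdot[\nabla_yG]_j+\lambda^{-1}\Big(a\,\partial_iR_j:[\nabla_SG]_j+\partial_ia\,[G]_j\Big).
\]
The last term is $O(\eps^2)$ because $a$ and $R_j$ are slow. Since $\partial_i\Phi_j=e_i+O(\eps)$, this proves \eqref{fast}.
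\end{proof}

\end{document}
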